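# A short proof that stoquastic sparse Hamiltonians are StoqMA-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grilo and Rozos proved that the stoquastic sparse Hamiltonian problem is StoqMA-complete. We give a short, self-contained proof of both directions. For containment, the verifier samples a matrix entry and swap-tests its row index against its column index. For hardness, we observe that the rejection projector of a stoquastic verifier is already sparse and stoquastic, so no clock is needed. The proof also improves the dependence of the verifier's gap on the sparsity $d$ from $d^{-2}$ to $d^{-1/2}$, and it applies directly to unentangled witnesses.

## 1. The theorem

A *stoquastic verifier* [BBT] is a circuit $U$ of NOT, CNOT and Toffoli gates. It acts on a witness $|\psi\rangle$ and on ancillas, each initialized to $|0\rangle$ or $|+\rangle$. It then measures one output qubit in the basis $|\pm\rangle$ and accepts on $|+\rangle$.

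A promise problem is in $\mathsf{StoqMA}_{a,b}$ if a polynomial-time algorithm maps each input to a verifier such that:

- on yes-inputs, some witness is accepted with probability at least $a$;
- on no-inputs, every witness is accepted with probability at most $b$.

Here $a,b$ are efficiently computable functions of the input length, and $\mathsf{StoqMA}$ is the union over $a-b\ge 1/\mathrm{poly}$. Supplying the input as a basis state, as in [BBT, GR], gives the same classes: hard-wire the input in one direction, and use a universal reversible circuit in the other.

An instance of $\mathsf{StoqSH}_{\alpha,\beta}$ is a real symmetric matrix $H$ on $n$ qubits with $0\preceq H\preceq I$, nonpositive off-diagonal entries, and at most $d$ nonzero entries per row. The task is to decide whether $\lambda_{\min}(H)\le\alpha$ or $\lambda_{\min}(H)\ge\beta$, where $0\le\alpha<\beta\le1$. As in [GR], the entries are multiples of $2^{-\ell}$, and $d$, $\ell$ and $1/(\beta-\alpha)$ are at most $\mathrm{poly}(n)$.

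The matrix is given by a circuit that lists the positions and values of the nonzero entries in any requested row. In the oracle model of [GR] this takes $O(d)$ queries, and as usual oracles may be run backwards. We take all thresholds to be binary fractions of polynomial length, rounding each pair slightly inwards if necessary. Increasing $\ell$, we assume that $\alpha$ is a multiple of $2^{-\ell}$.

**Theorem 1.** *$\mathsf{StoqSH}$ is $\mathsf{StoqMA}$-complete. More precisely:*

**(a)** *Let $\beta-\alpha\ge\varepsilon$, and let $R$ be the least power of two with $R\ge1+\sqrt{d+1}$. Then $\mathsf{StoqSH}_{\alpha,\beta}\in\mathsf{StoqMA}_{a,b}$, where*
$$a=\frac12+\frac1{2R},\qquad b=a-\frac{\varepsilon}{2R}.$$

**(b)** *Let $a-b\ge1/\mathrm{poly}$. Every problem in $\mathsf{StoqMA}_{a,b}$ has a polynomial-time many-one reduction to $\mathsf{StoqSH}_{\alpha,\beta}$ on polynomially many qubits $n$, with $d=n+2$ and $\beta-\alpha=\Omega((a-b)^2/n)$.*

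## 2. Previous proofs and what is new

**The full theorem.** Completeness is due to Grilo and Rozos [GR], and theirs is the only proof of the full statement that I know. Their containment proof has four stages:

1. Decompose $H$ into $d^2$ one-sparse matrices, using [BCCKS].
2. Run a Hadamard-like test on a random term.
3. Mix in a second test to cancel an unwanted part of the acceptance probability.
4. Simulate the resulting multi-qubit measurement in $\mathsf{StoqMA}$, through an auxiliary class $\mathsf{gStoqMA}$.

The resulting gap is $\Theta((\beta-\alpha)/d^2)$. For hardness they invoke the theorem of Bravyi, Bessen and Terhal [BBT] on local Hamiltonians. That theorem uses Kitaev's clock Hamiltonian, a bound on its spectral gap, and perturbation theory.

**A special case.** Hamoudi, Le Borgne and Teganahally Sridhara [HLT, §3.1] give a short containment proof for adjacency matrices of simple graphs. They apply a Hadamard test to an involution. It sends a position in one adjacency list to the matching position in the neighbour's list, and it flips a flag on unused positions. They do not treat weights, diagonal entries or hardness, and they cite [GR] for the general theorem.

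**This paper.** Each direction of Theorem 1 follows from one short lemma.

- *Containment (Lemma 2)* is two classical operations and one swap test. It needs no decomposition, no cancelling test and no auxiliary class. It can be viewed as a weighted form of the test in [HLT], written in coordinates where the involution is a bare swap. There is then no lookup in the neighbour's list, and one formula covers weights, diagonal entries and short rows.
- *Hardness (Lemma 3)* adds a one-qubit penalty for each ancilla to the verifier's rejection projector. It needs no clock, no history state and no analysis of a propagation Hamiltonian. It does not reprove the stronger result of [BBT] for local Hamiltonians, which Theorem 1 does not require.

**Credit for ideas.** Encoding a matrix by an isometry and a swap comes from the quantum walks of Szegedy [Sze], Childs [Chi], and Berry and Childs [BC]. Replacing amplitudes by counts of basis states appears in [SLSB] and [GR]. The permutation $U^\dagger X U$ associated with a verifier is used in [Liu, GJ]. The estimate in Lemma 3 is a simple case of the projection lemma of [KKR], and we prove it directly.

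The only outside fact used is standard reversible computation [Ben]. If $f$ has a polynomial-size Boolean circuit, then the maps
$$|u,v\rangle\mapsto|u,\,v\pm f(u)\rangle, \tag{1}$$
with arithmetic modulo a power of two, have polynomial-size NOT/CNOT/Toffoli circuits that return all scratch qubits to $|0\rangle$.

## 3. Containment

**Lemma 2.** *Let $A$ be a symmetric matrix on $n$ qubits, given by a circuit that lists its rows. Suppose its entries are nonnegative multiples of $2^{-q}$, with $q\le\mathrm{poly}(n)$, and each row sums to at most $1$. Then one can construct in polynomial time a stoquastic verifier that accepts every $n$-qubit state $|\psi\rangle$ with probability exactly*
$$\tfrac12+\tfrac12\langle\psi|A|\psi\rangle .$$

*Proof.* Index rows and columns by $0,\dots,N-1$, where $N=2^n$. Let $W=2^qA$, and append a dummy column with index $N$ so that every row sums to exactly $2^q$. Row $x$ then cuts $\{0,\dots,2^q-1\}$ into consecutive intervals of lengths $W_{x0},\dots,W_{xN}$.

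The verifier has three registers:

- the witness $\sum_x\psi_x|x\rangle$, padded with a leading zero to $n+1$ qubits;
- a register of $n+1$ qubits in the state $|0\rangle$;
- the coins $|+\rangle^{\otimes q}=2^{-q/2}\sum_i|i\rangle$.

It performs three steps.

1. Write into the second register the index $y$ of the interval of row $x$ that contains $i$.
2. Subtract from $i$ the left endpoint $\sum_{z<y}W_{xz}$ of that interval.
3. Swap the first two registers, controlled on a fresh $|+\rangle$ qubit. This qubit is the output.

The index in step 1 is a function of $(x,i)$, and the endpoint in step 2 is a function of $(x,y)$. Both are computed from the list of nonzero entries of row $x$, so both steps have the form (1). Step 3 takes three Toffoli gates per pair of qubits.

After step 2 the state is
$$|\Phi\rangle=2^{-q/2}\sum_{x<N}\ \sum_{y\le N}\ \sum_{0\le t<W_{xy}}\psi_x\,|x,y,t\rangle .$$
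Let $S|x,y,t\rangle=|y,x,t\rangle$. Step 3 accepts with probability
$$\big\|\tfrac12(I+S)|\Phi\rangle\big\|^2=\tfrac12+\tfrac12\langle\Phi|S|\Phi\rangle.$$
Take a triple $(x,y,t)$ occurring in the sum for $|\Phi\rangle$. If $y=N$, then $(y,x,t)$ does not occur. If $y<N$, it does, because $W_{yx}=W_{xy}$. Hence
$$\langle\Phi|S|\Phi\rangle=2^{-q}\sum_{x,y<N}W_{xy}\,\overline{\psi_y}\,\psi_x=\langle\psi|A|\psi\rangle.\qquad\square$$

**Proof of Theorem 1(a).** The matrix $I-H$ has nonnegative entries and norm at most $1$. Each of its rows has Euclidean length at most $1$ and at most $d+1$ nonzero entries. By Cauchy–Schwarz, each row sums to at most $\sqrt{d+1}$. So Lemma 2 applies to
$$A=\frac{(1+\alpha)I-H}{R},\qquad q=\ell+\log_2R .$$
The verifier accepts $|\psi\rangle$ with probability
$$\frac12+\frac1{2R}-\frac{\langle\psi|H|\psi\rangle-\alpha}{2R}. \tag{2}$$
On a yes-instance, this is at least $a$ for a ground state. On a no-instance, it is at most $b$ for every state. $\square$

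The shift by $\alpha$ makes $a$ and $b$ depend only on the bounds $d$ and $\varepsilon$. Thus $\alpha$ and $\beta$ may also be given as part of the input.

## 4. Hardness

Fix a stoquastic verifier $U$ on $n$ qubits in total, with ancilla state $|\eta\rangle=\bigotimes_j|\eta_j\rangle$. Let $X_{\rm out}$ be the NOT gate on its output qubit. Define
$$Q=\tfrac12\big(I-U^\dagger X_{\rm out}U\big),\qquad L=\sum_{\text{ancillas }j}\big(I-|\eta_j\rangle\langle\eta_j|\big)_j .$$
Then $Q$ is a projector, and the verifier rejects $|\psi\rangle$ with probability $\|Q|\psi,\eta\rangle\|^2$. Let $\rho\in[0,1]$ be the minimum of this probability over all witnesses.

**Lemma 3.** *For every integer $K\ge1$, the matrix $G=Q+(K+1)L$ has half-integer entries, nonpositive off-diagonal entries, and at most $n+2$ nonzero entries per row. Its rows can be listed in polynomial time, and*
$$\rho-\frac1K\ \le\ \lambda_{\min}(G)\ \le\ \rho .$$

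*Proof.* The matrix $U^\dagger X_{\rm out}U$ is a permutation matrix. We evaluate it on a string by running $U$, flipping the output bit, and running $U$ backwards. Each term of $L$ is $|1\rangle\langle1|$ or $\frac12(I-X)$ on a single qubit. This gives all the claims about entries and rows.

For the upper bound, evaluate $G$ on $|\psi,\eta\rangle$, where $|\psi\rangle$ is an optimal witness.

For the lower bound, let $\Pi=I\otimes|\eta\rangle\langle\eta|$. The terms of $L$ are commuting projectors whose common kernel is the range of $\Pi$, so $L\succeq I-\Pi$. Write a unit vector as $v=u+w$ with $u=\Pi v$, and put $\delta=\|w\|$. Then $\langle v|L|v\rangle\ge\delta^2$. Since $u$ is a multiple of some $|\psi,\eta\rangle$,
$$\|Qu\|^2\ge\rho(1-\delta^2)\ge\rho-\delta^2 .$$
Also $|\langle Qu|Qw\rangle|\le\delta$. Therefore
$$\langle v|G|v\rangle\ \ge\ \|Qu\|^2-2\delta+(K+1)\delta^2\ \ge\ \rho-2\delta+K\delta^2\ \ge\ \rho-\frac1K.\qquad\square$$

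**Proof of Theorem 1(b).** By adding idle ancillas, we may assume that $n$ is a fixed increasing polynomial in the input length. Take $K=\lceil2/(a-b)\rceil$, and let $T$ be the least power of two with $T\ge1+(K+1)n$. Output
$$H=\frac GT,\qquad \alpha=\frac{1-a}{T},\qquad \beta=\alpha+\frac{a-b}{2T}.$$
Since $0\preceq G\preceq TI$, Lemma 3 shows that this is a valid instance.

On a yes-input, $\rho\le1-a$, so $\lambda_{\min}(H)\le\alpha$. On a no-input, $\rho\ge1-b$, so
$$\lambda_{\min}(H)\ge\frac1T\Big(1-b-\frac{a-b}2\Big)=\beta .$$
Finally, $T=O(n/(a-b))$, so $\beta-\alpha=\Omega((a-b)^2/n)$. $\square$

This completes the proof of Theorem 1.

## 5. Further consequences

Nothing in this section is needed for Theorem 1.

### Unentangled witnesses

In $\mathsf{StoqMA}(k)$, witnesses are restricted to product states across $k$ registers. In the *$k$-separable* version of $\mathsf{StoqSH}$, the energy is minimized over product states across a given partition of the qubits into $k$ blocks.

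**Corollary 4.** *For every polynomially bounded $k$, the $k$-separable version of $\mathsf{StoqSH}$ is $\mathsf{StoqMA}(k)$-complete, with the parameters of Theorem 1.*

*Proof.* Formula (2) holds for every witness, which gives containment.

For hardness, put all ancillas in the first block. In Lemma 3, take both $\rho$ and the minimum energy over product states. If $|\psi\rangle$ is a product state, so is $|\psi,\eta\rangle$. If $v$ is a product state, then $u=\Pi v$ is a multiple of $|\psi,\eta\rangle$ for a product witness $|\psi\rangle$, because $\Pi$ acts only on the first block. Both bounds therefore hold with the same proofs. $\square$

The case $k=2$ is the second completeness theorem of [GR], proved there using the product test and separable history states. Gay and Jeronimo [GJ] have since shown that $\mathsf{StoqMA}(k)=\mathsf{StoqMA}$. Corollary 4 does not use their result.

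### Recovering the exact thresholds of [GR]

Grilo and Rozos normalize to a $d$-sparse matrix $H'$ with entries in $[-1,0]$. They obtain acceptance probability
$$\frac34-\frac{\langle\psi|H'|\psi\rangle}{8d^2}.$$
Take $d$ to be a power of two, as is needed to choose uniformly among $d^2$ terms with fair coins. Lemma 2 with $A=\frac12I-H'/(4d^2)$ gives exactly this probability.

### A constant number of queries

Our verifier reads a whole row, whereas that of [GR] makes $O(1)$ oracle queries. A small variation matches this. Let $B=-H'$, with entries that are multiples of $2^{-\ell}$, and let $d$ be a power of two. Suppose the in-place oracle $|x,j\rangle\mapsto|x,y_j\rangle$ lists $d$ distinct columns that cover the support of row $x$.

Replace steps 1 and 2 as follows. Prepare uniform superpositions over $j<d$ and $t<2^\ell$, and use the oracle to turn $j$ into $y=y_j$. Then set the spare leading bit of $y$ if $t\ge2^\ell B_{xy}$. This takes one location query and two value queries, the second to uncompute.

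Triples with the leading bit set play the role of the dummy column. The count in Lemma 2 then gives acceptance probability $\frac12+\langle\psi|B|\psi\rangle/(2d)$.

### The factor $d^{-1/2}$ is optimal for affine tests

Let $s$ be a power of two, and let $C$ be the adjacency matrix of a star with $s^2$ leaves, padded with isolated vertices. Since $\|C\|=s$, the matrix $H=\frac12(I-C/s)$ is a valid Hamiltonian with $d=s^2+1$.

Suppose a stoquastic verifier accepts every $|\psi\rangle$ with probability $c-\gamma\langle\psi|H|\psi\rangle$. Put $P=U^\dagger X_{\rm out}U$. Then
$$M:=(I\otimes\langle\eta|)\,P\,(I\otimes|\eta\rangle)=(2c-1)I-2\gamma H .$$
The entry $M_{yx}$ is the probability, over uniform values $r$ of the $|+\rangle$ ancillas, that $P$ maps $(x,0,r)$ to a string of the form $(y,0,r')$. So $M$ is nonnegative and its columns sum to at most $1$. The column of the star's centre has $s^2$ off-diagonal entries equal to $\gamma/s$. Hence
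$$\gamma\le\frac1s=\frac1{\sqrt{d-1}}.$$
The slope $1/(2R)$ in (2) is therefore optimal up to a constant factor, among verifiers whose acceptance probability is an affine function of the witness's energy.

## References

- **[BBT]** S. Bravyi, A. J. Bessen, B. M. Terhal. *Merlin-Arthur games and stoquastic complexity.* arXiv:quant-ph/0611021, 2006.
- **[BC]** D. W. Berry, A. M. Childs. *Black-box Hamiltonian simulation and unitary implementation.* Quantum Inf. Comput. 12, 2012.
- **[BCCKS]** D. W. Berry, A. M. Childs, R. Cleve, R. Kothari, R. D. Somma. *Exponential improvement in precision for simulating sparse Hamiltonians.* STOC 2014.
- **[Ben]** C. H. Bennett. *Logical reversibility of computation.* IBM J. Res. Dev. 17, 1973.
- **[Chi]** A. M. Childs. *On the relationship between continuous- and discrete-time quantum walk.* Commun. Math. Phys. 294, 2010.
- **[GJ]** W. Gay, F. G. Jeronimo. *The collapse of unentangled stoquastic Merlin-Arthur proof systems.* arXiv:2605.16249, 2026.
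- **[GR]** A. B. Grilo, M. Rozos. *The complexity of stoquastic sparse Hamiltonians.* arXiv:2605.02845, 2026.
- **[HLT]** Y. Hamoudi, Y. Le Borgne, S. Teganahally Sridhara. *Quantum advantage with sign-free proofs: an oracle separation between StoqMA and MA.* arXiv:2611.08180, 2026.
- **[KKR]** J. Kempe, A. Kitaev, O. Regev. *The complexity of the local Hamiltonian problem.* SIAM J. Comput. 35, 2006.
- **[Liu]** Y. Liu. *StoqMA meets distribution testing.* TQC 2021; arXiv:2011.05733.
- **[SLSB]** Y. R. Sanders, G. H. Low, A. Scherer, D. W. Berry. *Black-box quantum state preparation without arithmetic.* Phys. Rev. Lett. 122, 2019.
- **[Sze]** M. Szegedy. *Quantum speed-up of Markov chain based algorithms.* FOCS 2004.
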